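\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ttm}{Theorem}
\newtheorem{quest}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\title{Transversal knots that cross a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tight contact three manifold we classify, up to transversal isotopy, all
transversal knots whose knot type crosses some sphere in one direction only.
If the knot type crosses a sphere $p$ times in one direction and $q<p$ times in
the other, the same classification holds after $q$ stabilizations.
\end{abstract}

\section{Introduction}

A transversal knot has two classical invariants, its knot type and its
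self-linking number. A knot type is called \emph{transversally simple} if these
determine its transversal representatives. Eliashberg \cite{el:knots} proved
that the unknot is simple, and Etnyre \cite{et} proved the same for positive
torus knots. Etnyre's proof is organized around stabilization, and his paper ends
with two questions. Are cables of simple knots simple? Does every transversal
knot destabilize unless its self-linking number is maximal?

Further families of simple knots have been found since
\cite{bw,eh:knots,ev}, but in $S^3$ both questions have negative answers. The
first non-simple knots are due to Birman and Menasco \cite{bm} and to Etnyre and
Honda \cite{eh:cable}. Two transversal knots with the same classical invariants do
become isotopic after enough stabilizations \cite{ft,dg:handle}. However,
Etnyre, LaFountain and Tosun \cite{elt} showed that the number needed is
unbounded, already among the cables of positive torus knots.

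We show that the situation is quite different as soon as the knot has nonzero
intersection number with a sphere. Such a knot is not null homologous, so
self-linking numbers are to be compared as in Chernov \cite{ch}; the definition is
recalled in Section~\ref{basic}.

\begin{ttm}
Let $K$ be a knot type in a closed tight contact three manifold that meets an
embedded sphere transversely in $p$ positive and $q$ negative points, with $p>q$.
Any two transversal knots of type $K$ with the same self-linking number are
transversally isotopic after $q$ stabilizations.

If $q=0$, then $K$ is transversally simple, and every transversal knot of type $K$
is the stabilization of exactly one transversal knot, up to transversal isotopy.
\end{ttm}

Nothing is assumed about the knot away from the sphere. The theorem applies to
every homologically nontrivial knot in a connected sum of copies of
$S^1\times S^2$. The knots with $q=0$ include hyperbolic knots of arbitrarily
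large volume. They form a class that is closed under cabling and under connected sum with
arbitrary knots, and on this class both of Etnyre's questions have the answer yes.
We also show that for $q>0$ the stabilizations cannot in general be omitted.

The proof rests on one identity. Let $S$ denote stabilization, and let $G$ be the
contactomorphism that twists a collar of the sphere through the angle $4\pi$. Then
\[
S^q\circ G=S^p
\]
on transversal knots of type $K$. Since $G$ is invertible and $p>q$, every
stabilization after the first $q$ can be undone.

The map $G$ comes from Gompf \cite{go} and Ding and Geiges \cite{dg:diffeo}, who
observed that the $2\pi$ twist stabilizes a Legendrian core of $S^1\times S^2$. That
is the origin of the case $p=1$, $q=0$. The closest earlier classification is
due to Chen, Ding and Li \cite{cdl}, who used this twist to classify Legendrian
torus knots in $S^1\times S^2$. Etnyre and V\'ertesi \cite{ev} classified
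transversal braid patterns in $J^1(S^1)$, and for closed braids in $S^1\times S^2$
their work and \cite{cdl} suggest another route to our result. Both papers
control the contact structure on the whole knot complement, whereas we look only at a
collar of the sphere. The way in which kinks pass between oppositely oriented strands in
Section~\ref{twist} is a relative of the negative flype of \cite{bm}.

Section~\ref{basic} collects the facts we quote and defines $G$. In
Section~\ref{main} we deduce the theorem and its consequences from two lemmas,
which are proved in Sections~\ref{collar} and~\ref{twist}. Section~\ref{end}
describes what is left open.

\section{Contact structures and transversal knots}\label{basic}

Throughout, $M$ is a closed oriented three manifold with a positive, cooriented,
tight contact structure $\xi$. Knots are oriented, and ``transversal'' means
positively transversal to $\xi$. We write $\T(K)$ for the set of transversal
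isotopy classes of transversal knots of type $K$, and we write $T=T'$ when $T$ and
$T'$ are transversally isotopic.

A \emph{stabilization} of $T$ is obtained by pushing an arc of $T$ across a disk
whose characteristic foliation has one positive elliptic and one negative
hyperbolic point. The basic example is the negative Markov move, performed about the axis
of $\ker(d\tau+\rho^2d\phi)$ in cylindrical coordinates \cite{be}. The result
depends only on the transversal isotopy class of $T$ \cite[Theorem 3.8]{et}. So we have a map
$S\colon\T(K)\to\T(K)$, and it commutes with coorientation preserving
contactomorphisms.

\begin{thm}[Fuchs--Tabachnikov \cite{ft}, Ding--Geiges \cite{dg:handle}]\label{stable}
For any $T,T'\in\T(K)$ there are $a,b\geq0$ with $S^aT=S^bT'$.
\end{thm}

The statement in \cite{dg:handle} concerns Legendrian knots in an arbitrary contact
three manifold. It gives the one above, because every transversal knot is the positive
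push-off of a Legendrian knot, and Legendrian stabilization either preserves or
stabilizes the push-off, according to its sign \cite{eh:knots}.

We next recall the \emph{relative self-linking number} $l(T,T')$; compare
\cite{ch}. Choose a smooth isotopy from $T$ to $T'$ and trivialize $\xi$ over the
annulus that it sweeps out. This frames both knots. Carry the framing of $T'$ back
to $T$ along the isotopy, and subtract it from the framing of $T$. The result is
$l(T,T')$. It does not depend on the trivialization, and for null homologous knots
it is the difference of the usual self-linking numbers.

Two choices of isotopy differ by a loop of knots. Such a loop could change
$l(T,T')$ in two ways. The first is through the Euler number of $\xi$ on the singular
torus it sweeps out. This number is zero: the class of the torus is represented by
embedded spheres and tori \cite{ga}, and on these the Euler class of a tight structure
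vanishes \cite{el:twenty}. The second is through a change of framing along the loop.
By Cahn, Chernov and Sadykov \cite{ccs} this can only happen if $K$ meets some
sphere transversely in exactly one point. We call such a $K$ \emph{exceptional},
and for it we put $l=0$. For every other $K$ the integer $l$ is well defined, and
\begin{equation}\label{l}
l(T,T'')=l(T,T')+l(T',T''),\qquad l(ST,T)=-2 .
\end{equation}
In particular $l$ is even, by Theorem~\ref{stable}. We say that $T$ and $T'$
\emph{have the same self-linking number} if $l(T,T')=0$.

Our model for a neighborhood of a sphere is $S^2\times\R$ with the contact form
\[
z\,dt+(1-z^2)\,d\phi ,
\]
where $z$ is the height and $\phi$ the longitude on $S^2$, and $t\in\R$. Away from
the poles we use the coordinate $x=z/(1-z^2)$, which runs from $-\infty$ at the
south pole to $+\infty$ at the north pole. There
\[
\xi=\ker(d\phi+x\,dt).
\]
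Call a sphere in $M$ \emph{round} if its characteristic foliation is diffeomorphic
to that of $S^2\times\{0\}$, which is the foliation by meridians.

We need the following results of Giroux \cite{gi:convex}. A generic closed surface
$\Sigma$ is \emph{convex}: it has a collar on which $\xi=\ker(\beta+u\,dt)$, with
$\beta$ a one form and $u$ a function on $\Sigma$. If $\Sigma$ is a sphere in a tight
manifold, the dividing set $\{u=0\}$ is connected. In that case the flexibility
theorem provides a round sphere in $(\Sigma\times\R,\ker(\beta+u\,dt))$ that is
a graph over $\Sigma$. Finally, the characteristic foliation determines the germ of
$\xi$, so a round sphere has a collar contactomorphic to a neighborhood of
$S^2\times\{0\}$ in the model. We also need:

\begin{thm}[Colin \cite{co}]\label{colin}
Two round spheres in $(M,\xi)$ that are smoothly isotopic are carried one onto the
other by a contact isotopy.
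\end{thm}

Fix a round sphere $\Sigma\subset M$ and a model collar of it. For small
$\epsilon>0$, let $f(t)$ be a function equal to $0$ near $-\epsilon$ and to $4\pi$ near
$\epsilon$. On $S^2\times[-\epsilon,\epsilon]$ put
\begin{equation}\label{G}
G(t,\phi,x)=\bigl(t,\ \phi+f(t),\ x-f'(t)\bigr).
\end{equation}
This preserves $d\phi+x\,dt$. Near either pole, $w=|x|^{-1/2}e^{i\phi}$ is a smooth
coordinate, in which $G$ is $w\mapsto e^{if}w\,(1\mp f'|w|^2)^{-1/2}$. So $G$ is
smooth at the poles, and it extends by the identity to a contactomorphism of $M$.
Linear interpolation shows that its contact isotopy class does not depend on
$f$ or $\epsilon$. Because $\pi_1SO(3)=\Z/2$, it is smoothly isotopic to the identity.
Thus $G$ is a permutation of each set $\T(K)$, and it commutes with $S$.

\section{Knots that cross a sphere}\label{main}

From now on $K$ is a knot type with a representative that meets an embedded,
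cooriented sphere transversely in $p$ positive and $q$ negative points. We fix a round sphere
$\Sigma$ isotopic to this one, and a model collar in which $\partial_t$ points to the
positive side of $\Sigma$. Let $G$ be the corresponding twist. Here is the precise form
of our main result.

\begin{thm}\label{thm:main}
Suppose that $p>q$, and let $\T_0=S^q\,\T(K)$ be the set of $q$-fold stabilizations.
\begin{enumerate}
\item The map $S$ restricts to a bijection $\T_0\to\T_0$.
\item If $T,T'\in\T(K)$ and $l(T,T')=0$, then $S^qT=S^qT'$.
\item If $K$ is exceptional, $\T(K)$ has exactly one element. Otherwise, for any
$T\in\T(K)$, the function $l(\,\cdot\,,T)$ is a bijection $\T_0\to2\Z$.
\end{enumerate}
\end{thm}

It follows from the next statement, which holds for all $p$ and $q$.

\begin{prop}\label{identity}
For every $T\in\T(K)$ we have $S^q(GT)=S^p(T)$. If $p=1$ and $q=0$, then also $GT=T$.
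\end{prop}

Choose disjoint short arcs $I_+,I_-\subset\R/2\pi\Z$. Mark $p$ points of $S^2$ with
$x=1$ and distinct longitudes $\theta_1<\dots<\theta_p$ in $I_+$, and $q$ points with
$x=-1$ and distinct longitudes in $I_-$. A transversal knot is in \emph{standard
position} if, for some $\epsilon>0$, it meets $S^2\times[-\epsilon,\epsilon]$
exactly in the vertical segments over the marked points. The first $p$ segments are
then oriented by increasing $t$, and the other $q$ by decreasing $t$.
Proposition~\ref{identity} is the conjunction of two lemmas.

\begin{lem}\label{position}
Every transversal knot of type $K$ is transversally isotopic to one in standard
position.
\end{lem}

\begin{lem}\label{local}
The conclusions of Proposition~\ref{identity} hold for a knot in standard position.
\end{lem}

These are proved in Sections~\ref{collar} and~\ref{twist} respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
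Put $n=p-q\geq1$. Since $G$ permutes $\T(K)$ and commutes with $S$, it permutes
$\T_0$. By Proposition~\ref{identity},
\[
S^n(S^qT)=S^pT=G(S^qT),
\]
so $S^n=G$ on $\T_0$. The map $S$ sends $\T_0$ to itself and a positive power of
it is a bijection of $\T_0$. This proves (1).

If $K$ is exceptional, we apply Proposition~\ref{identity} to a sphere that it meets
once, cooriented so that the intersection is positive. We get $ST=T$ for all $T$. By
Theorem~\ref{stable} the set $\T(K)$ has one element, and there is nothing more to prove.

Suppose then that $K$ is not exceptional and that $l(T,T')=0$. By Theorem~\ref{stable} we have
$S^aT=S^bT'$ for some $a$ and $b$, and \eqref{l} gives $a=b$. Hence
$S^a(S^qT)=S^a(S^qT')$, and (1) lets us cancel $S^a$. This proves (2). If $T$ and $T'$
lie in $\T_0$, we may cancel $S^a$ directly in $S^aT=S^aT'$, so the function in (3) is
injective. It is surjective by (1) and \eqref{l}.
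\end{proof}

When $q=0$ we have $\T_0=\T(K)$, so this also proves the theorem of the introduction.
Let us say that $K$ is \emph{coherent} if it meets some sphere with $p>0$ and $q=0$.

\begin{cor}\label{coherent}
Coherent knot types are transversally simple. So are all their cables, and their
connected sums with arbitrary knots in $S^3$. In the tight $S^1\times S^2$, every knot
that is a closed braid is transversally simple, and so is every knot with an L-space
surgery.
\end{cor}

\begin{proof}
Cables of coherent knots, and their connected sums with knots in $S^3$, are coherent.
A closed braid crosses each sphere of the product fibration in one direction. A knot in
$S^1\times S^2$ with an L-space surgery is a closed braid, by Ni and Vafaee \cite{nv}.
\end{proof}

Closures of powers of a pseudo-Anosov braid give the hyperbolic examples mentioned
in the introduction. For general $q$, simplicity turns out to be equivalent to the
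absence of non-destabilizable knots.

\begin{cor}\label{criterion}
If $p>q$, then $K$ is transversally simple if and only if every transversal knot of
type $K$ is a stabilization.
\end{cor}

\begin{proof}
If $S$ is onto, then $\T(K)=\T_0$ and $K$ is simple. Conversely, every $T$ has the
same self-linking number as some element of $\T_0$. If $K$ is simple, $T$ is that element,
and so it is a stabilization by part (1) of Theorem~\ref{thm:main}.
\end{proof}

We use this to see that some stabilization is really needed.

\begin{prop}\label{example}
Suppose $p>q\geq2$ and $p+q$ is even. In the tight $S^1\times S^2$ there is a knot type
that meets a sphere in $p$ positive and $q$ negative points and is not transversally
simple.
\end{prop}

\begin{proof}
Take the model with $t\in S^1$, and let $L$ be the link formed by the vertical circles
over the marked points. Let $F\to S^2$ be the double cover branched at these points.
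Then $F\times S^1$ is a double cover branched along $L$. Its induced contact structure is
$S^1$-invariant, and its dividing set on $F$ is the preimage of the equator. Each
hemisphere contains at least two branch points, so no component of the complement of
the dividing set is a disk. The structure is therefore tight \cite{gi:circle}.

After a transversal isotopy supported away from one sphere $\{t=\mathrm{const}\}$, we
can find $p+q-1$ disjoint Darboux balls missing that sphere, each meeting $L$ in a
trivial two strand braid, such that a positive half twist in each ball turns $L$ into a
knot $T$. This knot meets the sphere as required. Each half twist changes the double
cover by a Legendrian surgery \cite{hkp}, so $T$ has a tight double branched cover by
Wand's theorem \cite{wa}. On the other hand, a stabilized knot has the stabilized unknot
as a connected summand, and hence all its double branched covers are overtwisted \cite{hkp}.
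So $T$ is not a stabilization, and Corollary~\ref{criterion} applies.
\end{proof}

\section{Braids in a collar}\label{collar}

We first reduce questions about transversal isotopy in the collar to questions about
diagrams. A \emph{braid} over a closed interval $J$ is a collection of disjoint graphs
\[
t\longmapsto\bigl(t,\phi_k(t),x_k(t)\bigr),\qquad t\in J,
\]
in the complement of the poles. Each strand is either \emph{rising} (oriented by
increasing $t$) or \emph{falling}. The braid is transversal exactly when
\begin{equation}\label{trans}
x_k>-\phi_k'\ \text{ on rising strands},\qquad x_k<-\phi_k'\ \text{ on falling strands}.
\end{equation}
We say that strands $k$ and $m$ \emph{cross} at time $t$ if $\phi_k(t)=\phi_m(t)$
in $\R/2\pi\Z$, and that $k$ is \emph{below} $m$ if $x_k(t)<x_m(t)$.

Call a braid \emph{admissible} if it is transversal near $\partial J$ and satisfies the
following condition:
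\begin{quote}
whenever a rising strand $i$ crosses below a falling strand $j$, we have
$\phi_i'>\phi_j'$.
\end{quote}
There is no condition at any other crossing. By \eqref{trans}, transversal braids are
admissible. An \emph{admissible isotopy} is an isotopy through admissible braids that is
fixed near $\partial J$.

\begin{lem}\label{fronts}
Every admissible braid is admissibly isotopic to a transversal one, by an isotopy that is
fixed over any given closed subset of $J$ where the braid is already transversal.
Two transversal braids that are admissibly isotopic are transversally isotopic relative
to their ends.
\end{lem}

\begin{proof}
We keep the functions $\phi_k$ and choose the functions $x_k$ anew. Consider a family of admissible
braids with parameter $s$. Let $C(s,t)$ be the set of vectors $y=(y_k)$ that satisfy
\eqref{trans} in place of $x$, and that have $y_k<y_m$ whenever $k$ crosses below $m$ at
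$(s,t)$. This set is convex.

It is also nonempty. List the strands with a given longitude from the lowest to the
highest. Each rising strand imposes a lower bound on its own $y_k$, and each falling strand
an upper bound. Admissibility says that every lower bound is smaller than every
upper bound occurring later in the list. So we can choose an increasing sequence $y_k$
satisfying all the bounds.

A vector in $C(s,t)$ lies in $C(s',t')$ for all $(s',t')$ near $(s,t)$, since the
inequalities are strict and nearby crossings are among those at $(s,t)$, with the same
strand below. Where the given braid is transversal, $x$ itself lies in $C$. A partition of
unity therefore gives a smooth section $y(s,t)\in C(s,t)$ that equals $x$ on any prescribed closed
set where the family is transversal. Replacing $x$ by $y$ gives a family of transversal
braids, and the linear path from $x$ to $y$ is an admissible isotopy. Both claims follow.
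\end{proof}

\begin{proof}[Proof of Lemma~\ref{position}]
Let $T$ be a transversal knot of type $K$. There is a sphere $\Sigma'$, smoothly isotopic to
$\Sigma$, that meets $T$ transversely in $p$ positive and $q$ negative points. Our first task
is to make it round without adding intersections.

Tilt $\Sigma'$ near each intersection point, keeping it transverse to $T$, so that the
point becomes a nondegenerate singularity of the characteristic foliation. After small
perturbations of $\Sigma'$ and $T$ we may also assume that $\Sigma'$ is convex. In a collar
$\xi=\ker(\beta+u\,dt)$, and at the intersection points $\beta=0$ and $u\neq0$. Near each of
them $T$ is a graph $t\mapsto(g(t),t)$, where $g(0)=0$ in local coordinates. Replace $g(t)$ by
$\chi(t/\eta)g(t)$, where the cutoff $\chi$ is $0$ near $0$ and $1$ outside $[-1,1]$. The
derivative of this function stays bounded as $\eta\to0$, while $\beta=O(\eta)$ along the
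modified arc. So for small $\eta$ the change is achieved by a transversal isotopy. Now $T$ meets some
$\Sigma'\times[-\delta,\delta]$ in vertical segments over zeros of $\beta$.

Define a vector field $Z$ on $\Sigma'$ by $\iota_Z(u\,d\beta+\beta\wedge du)=\beta$. Let
$h(t)$ be smooth, positive on $(-\delta,\delta)$ and zero elsewhere, and put
\[
X=h\,\partial_t+h'u\,Z .
\]
For $\alpha=\beta+u\,dt$ one computes $L_X\alpha=h'\,(1+du(Z))\,\alpha$, so $X$ is a contact
vector field. It is vertical over the zeros of $\beta$. Its flow identifies
$\Sigma'\times(-\delta,\delta)$ with $\Sigma'\times\R$, carrying an $\R$-invariant contact
structure, in such a way that $T$ consists of $p+q$ vertical lines. Giroux's flexibility theorem
now gives a round sphere that is a graph over $\Sigma'$. It meets $T$ transversely in $p+q$ points.

By Theorem~\ref{colin}, a contact isotopy moves this sphere onto $\Sigma$. It moves $T$ to a
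knot meeting $\Sigma$ transversely in $p+q$ points. Their signs add up to $p-q$, so $p$ of
them are positive. After a perturbation, they avoid the poles and have distinct longitudes.
Over a short interval $J$ around $t=0$, the knot is then a transversal braid without crossings.

As there are no crossings, an admissible isotopy puts the rising strands in the northern
hemisphere and the falling strands in the southern hemisphere over a smaller interval $J'$. Over $J'$, move
each family within its own hemisphere, avoiding the poles, until near $t=0$ the strands are the
vertical segments over the marked points. This isotopy is admissible, because no rising strand is ever below a
falling one over $J'$. By Lemma~\ref{fronts} we can make the result transversal without changing
it near $t=0$, and it is then transversally isotopic to the original braid.
\end{proof}

\section{Twisting and stabilization}\label{twist}

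It remains to prove Lemma~\ref{local}. Let $T$ be in standard position. In this section all
braids are pure, and near their ends they agree with the vertical segments over the marked
points. Admissibility is preserved by rescaling $t$, so admissible braids can be multiplied by
stacking. We write $b\simeq b'$ for admissible isotopy, and $1$ for the vertical braid.

For an admissible braid $b$, let $T[b]$ be the result of replacing the vertical segments of $T$ by a
transversal braid admissibly isotopic to $b$. By Lemma~\ref{fronts} this is a well defined
transversal isotopy class. We write
\[
S^kb\approx S^mb'
\]
to mean that $S^kT[a\,b\,c]=S^mT[a\,b'c]$ for all admissible $a$ and $c$. Such relations can be
multiplied on either side by admissible braids.

A braid is \emph{internal} if its rising strands stay in the strip $\phi\in I_+$ and its falling
strands stay in the strip $\phi\in I_-$. Any isotopy through internal braids is admissible. So internal
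braids form a group, the product of the pure braid groups of the two strips.

All the other braids we need are products of \emph{blocks}. Let $O$ be an ordering of the strands,
and let $w$ assign an integer $w_k$ to each strand. The block $(O,w)$ is the following motion.
The strands first move along their meridians to distinct heights, arranged in the order $O$.
Then strand $k$ turns through the angle $2\pi w_k\lambda(t)$, where $\lambda$ increases from $0$ to $1$
with $\lambda'>0$ in between. Finally the strands return along their meridians. The block is
admissible provided that
\begin{equation}\label{block}
w_i\geq w_j\quad\text{whenever a rising strand $i$ is below a falling strand $j$ in $O$,}
\end{equation}
and we only use blocks of this kind. If $w_k=w_m$, then strands $k$ and $m$ never cross, and their relative
position in $O$ does not matter. We also have
\begin{equation}\label{add}
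(O,w)(O,w')\simeq(O,w+w').
\end{equation}
To see this, hold the strands at constant heights and interpolate linearly between the longitudes on the two
sides. For a pair $i,j$ as in \eqref{block}, either $\phi_i-\phi_j$ is constant throughout, or it has positive
derivative during the whole turn as soon as the right side has positive weight. So the isotopy is admissible.

Five blocks will play a role:
\begin{center}
\begin{tabular}{c|c|c|c}
 & order & $w$ on rising strands & $w$ on falling strands\\ \hline
$R$  & any                   & $1$ & $1$\\
$A$  & rising above falling  & $1$ & $0$\\
$B$  & rising below falling  & $1$ & $0$\\
$A'$ & rising above falling  & $0$ & $-1$\\
$B'$ & rising below falling  & $0$ & $-1$
\end{tabular}
\end{center}
They all satisfy \eqref{block}, and \eqref{add} gives
\begin{equation}\label{RAB}
RA'\simeq A,\qquad RB'\simeq B .
\end{equation}
By \eqref{G}, the map $G$ turns all the vertical segments simultaneously through $4\pi$ and creates
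no crossings. Hence
\begin{equation}\label{GR}
GT=T[R^2].
\end{equation}

We begin with a single strand going around a pole. For a rising strand $i$, let $e_i$ be the vector with
entry $1$ at $i$ and $0$ elsewhere. Let $N_i$ be the block with $w=e_i$ in which $i$ is highest, and let $L_i$ be
the one in which $i$ is lowest.

\begin{lem}\label{loops}
We have $N_i\approx1$ and $L_i\approx S\,1$.
\end{lem}

\begin{proof}
In both cases we may keep all the other strands vertical, at $x=\pm1$.

Represent $N_i$ by letting strand $i$ go up its meridian to a large height $x$, turn once, and come back.
In the coordinate $\zeta=x^{-1/2}e^{i\phi}$ at the north pole, a rising strand is transversal when
$1+\operatorname{Im}(\bar\zeta\zeta')>0$. If the height is large enough, this holds for the loop and throughout its
linear contraction to its initial point. The contraction is thus a transversal isotopy. It ends at a
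braid in which all longitudes are constant, and this braid is admissibly isotopic to $1$.

For $L_i$, let $Q$ be the solid cylinder formed by $\{x<-2\}$ and the south pole. In the coordinates
$\rho=(-x)^{-1/2}$, $\phi$ and $\tau=-t$, the contact structure on $Q$ is $\ker(d\tau+\rho^2d\phi)$.
Choose a transversal braid in which strand $i$ dips once into $Q$, while its longitude stays very close
to $\theta_i$. This is possible by \eqref{trans}: let $\phi_i$ increase by a small amount, but quickly, during
the time when $x_i\leq0$, and undo the increase later at a large value of $x_i$. The braid has no crossings,
so it is admissibly isotopic to $1$.

Inside $Q$ the strand has $d\phi>0$, so it is braided about the axis, and no other strand enters $Q$.
Perform a Markov move on it. That is, over a very short interval of $t$, let it move in toward the axis, go once
around, and move out again, with $t$ and $\phi$ increasing throughout. The new strand is transversal if this is done quickly
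enough. Its projection to the $(\rho,\phi)$ plane has one crossing. There both branches travel
counterclockwise, and the branch heading inward has the larger value of $\tau$, so the crossing is negative.
The move is therefore a negative Markov move, that is, a stabilization. The braid it produces is
admissibly isotopic to $L_i$.
\end{proof}

\begin{lem}\label{bundles}
There are internal braids $\Delta$, moving only the rising strands, and $\Delta'$, moving only the falling
strands, such that
\[
A\approx\Delta,\qquad B\approx S^p\Delta^{-1},\qquad A'\approx\Delta',\qquad B'\approx S^q\Delta'^{-1}.
\]
\end{lem}

\begin{proof}
Number the rising strands by their longitudes $\theta_1<\dots<\theta_p$. For $B$ we use an order $O$ in which
their heights increase with their numbers. By \eqref{add}, $B\simeq(O,e_1)\cdots(O,e_p)$. In $(O,e_i)$,
strand $i$ passes below strands $i+1,\dots,p$, then below all the falling strands, and finally above strands
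$1,\dots,i-1$. This differs from $L_i$ only in the last stage, which takes place in the strip over $I_+$. So
$(O,e_i)\simeq L_i\gamma_i$. Here $\gamma_i$ is the internal braid in which strand $i$ goes back below
strands $i-1,\dots,1$ and returns above them. By Lemma~\ref{loops},
\[
B\approx S^p\gamma,\qquad \gamma=\gamma_1\cdots\gamma_p .
\]

For $A$ we use an order in which the heights of the rising strands decrease with their numbers. The same argument, with
``above'' and ``below'' exchanged, gives $A\simeq N_1\bar\gamma_1\cdots N_p\bar\gamma_p$, where the bar denotes
the mirror image under a reflection of the strip in the $x$ direction. Hence $A\approx\bar\gamma$.

To identify $\bar\gamma$, erase the falling strands and fill in the north pole. We obtain braids in a disk, and the
inclusion of the strip in this disk induces an isomorphism of braid groups. In the disk each $N_i$ is
trivial, and $A$ is a rigid rotation through $2\pi$. So $\bar\gamma$ is a full twist, which we call $\Delta$. The mirror
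image of a full twist is its inverse, so $\gamma=\Delta^{-1}$.

The involution $(t,\phi,x)\mapsto(-t,\phi,-x)$ preserves $d\phi+x\,dt$. It exchanges the two poles and
exchanges rising with falling strands. It reverses the order in a block and changes $w$ to $-w$. So it
turns blocks of the form $A$ and $B$ into blocks of the form $A'$ and $B'$. Since the arguments above take place entirely
in the model collar, they yield the last two relations as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Substitute the relations of Lemma~\ref{bundles} in \eqref{RAB}. We obtain
\[
R\,\Delta'\approx\Delta,\qquad S^q\,R\,\Delta'^{-1}\approx S^p\Delta^{-1}.
\]
The first of these says that $R\approx\Delta\Delta'^{-1}\simeq\Delta'^{-1}\Delta$. Multiplying the second on the right by
$\Delta$ therefore gives
\[
S^qR^2\approx S^p\,1 .
\]
By \eqref{GR} this means $S^q(GT)=S^p(T)$. If $p=1$ and $q=0$, then $\Delta$ and $\Delta'$ are trivial, so
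$R\approx1$ and $GT=T$.
\end{proof}

This completes the proofs of Proposition~\ref{identity} and Theorem~\ref{thm:main}.

\section{Remarks and questions}\label{end}

Our method falls short of the classification problem in $S^3$. A sphere there has $p=q$, and although
Proposition~\ref{identity} still holds, it allows no cancellation. The same is true for null homologous
knots in any manifold. What the theorem does show is that the exotic behavior of knots in $S^3$ is fragile. Let
$T$ be of coherent type, and let $J$ and $J'$ be any two transversal knots in $S^3$ with the same classical invariants. Then
$T\#J=T\#J'$, however many stabilizations are needed to identify $J$ with $J'$.

Proposition~\ref{example} shows that the number $q$ in the theorem cannot be replaced by zero, but we
have not proved that it is the best possible.

\begin{quest}
For given $p>q$, is there a knot type for which $q-1$ stabilizations do not suffice?
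\end{quest}

The knots built in the proof of Proposition~\ref{example} are natural candidates.

For a coherent knot type we have determined the components of the space of transversal knots. The isotopies
of Section~\ref{twist} are explicit and are supported in a collar, so the difficulty in carrying them out in families
lies in choosing the spheres.

\begin{quest}
For a coherent knot type, is the inclusion of the space of transversal knots into the space of formally
transversal knots a weak homotopy equivalence?
\end{quest}

\end{document}
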